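\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Counting Hamilton cycles at the hitting time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We study the number of Hamilton cycles in the random graph process from the moment its minimum degree reaches two. Glebov and Krivelevich showed that this number is $n!\,p^ne^{o(n)}$, where $p$ is the edge density, and Frieze asked for the $o(n)$ term. We find its asymptotic expansion to all orders. With $d=np$, it begins $-n(d^{-1}+\frac53d^{-2}+\frac{17}3d^{-3})$. We also prove that a proportion at least $n^{-1/2-o(1)}$ of all 2-factors are Hamilton cycles. Together with a recent algorithm for perfect matchings, this allows Hamilton cycles to be sampled and approximately counted in polynomial time as soon as they exist. The bound for 2-factors uses an exchangeable pair, as do Fang, Liu, Su and Wang for exponential random graphs with a given number of edges. The main technical inputs are a uniform bound on the weights of spanning path systems and a factorization of these weights to arbitrary precision.

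\section{Introduction}

Hamilton cycles are among the most studied structures in random graphs. After the work of \citet{Posa}, it was shown by \citet{Bollobas} and \citet{AKS} that, with high probability, the random graph process becomes Hamiltonian exactly when its minimum degree reaches two. \citet{CF} proved that it then contains $(\log n)^{n-o(n)}$ Hamilton cycles. \citet{GK} sharpened this to $n!\,p^ne^{o(n)}$, where $p$ is the edge density. For much denser graphs, with at least of order $n^{3/2}$ edges, \citet{Janson} found the limiting distribution of the count. A problem in \citet[Section~2.2]{Frieze} asks to determine the $o(n)$ term at the hitting time as accurately as possible.

A related problem is to compute the count for the graph at hand. Polynomial time approximation schemes are known for dense random digraphs (\citealp{FS}), random regular graphs of fixed degree (\citealp{FJMRW}) and graphs of minimum degree at least $(1/2+\alpha)n$ (\citealp{DFJ}). They sample 2-factors, or their directed analogues, and keep the connected ones. This requires the connected ones to form at least an inverse polynomial proportion. We know of no such bound near the Hamiltonicity threshold. We address both problems.

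Let $N=\binom n2$. Let $G_0,G_1,\dots,G_N$ be the graphs on $[n]=\{1,\dots,n\}$ obtained by adding the $N$ pairs in uniformly random order. Write $\delta(G)$ for the minimum degree, and let $\tau=\min\{m:\delta(G_m)\ge2\}$. We denote by $X(G)$ the number of Hamilton cycles of $G$, and by $Y(G)$ the number of its 2-factors, that is, spanning 2-regular subgraphs. For $G_m$ we put $p=m/N$. For both $G_m$ and the binomial graph $G(n,p)$ we put $d=np$. We consider times $m$ such that
\begin{equation}\label{range}
m=\tau,\qquad\text{or}\qquad m\text{ is deterministic and }d-\log n-\log\log n\to\infty .
\end{equation}

\begin{theorem}\label{thm1}
There are rational numbers $c_1=1$, $c_2=5/3$, $c_3=17/3$, $c_4,\dots$ such that, under \eqref{range} and for every fixed $K$, with high probability
\begin{equation}\label{main}
\log X(G_m)=\log(n!\,p^n)-n\sum_{k=1}^K\frac{c_k}{d^k}+o\Big(\frac n{\log^Kn}\Big).
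\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Under \eqref{range} and for every fixed $\eta>0$, with high probability
\[
X(G_m)\ge n^{-1/2-\eta}\,Y(G_m)>0 .
\]
\end{theorem}

The next statement also relies on the recent preprint \citet{OpenAI}, which gives a fully polynomial randomized approximation scheme for the number of perfect matchings of an arbitrary simple graph. The two theorems do not use that result.

\begin{corollary}\label{cor}
There are randomized algorithms that, with high probability under \eqref{range}, do the following on input $G_m$ and any $\gamma\in(0,1)$, in time polynomial in $n$ and $1/\gamma$. The first estimates $X(G_m)$ within a factor $1\pm\gamma$ with probability at least $3/4$. The output of the second is within total variation distance $\gamma$ of a uniform Hamilton cycle of $G_m$.
\end{corollary}

\begin{remark}
At the hitting time, the term in Frieze's problem is thus $-(1+o(1))n/\log n$. All the coefficients $c_k$ can be computed from the recursion \eqref{rde} below. The series is asymptotic: we make no claim about its convergence, or about terms smaller than every $n/\log^Kn$.
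\end{remark}

\begin{remark}
For deterministic $m$, the logarithm of $\E X(G_m)=\frac12(n-1)!\binom mn/\binom Nn$ has an expansion like \eqref{main}, with first coefficients $1$ and $2/3$. Near the threshold, $X$ is therefore smaller than its mean by a factor $e^{-(1+o(1))n/d^2}$, so Theorem~\ref{thm2} cannot be obtained by comparing $X$ with $\E Y$. The exponent $1/2$ is attained by the complete graph.
\end{remark}

Our use of an exchangeable pair and a local limit bound follows \citet{FLSW}, who study exponential random graphs conditioned on the number of edges. They expand the effect of one edge on the Hamiltonian into Hoeffding components of decreasing size, and read off means from the balance equation of an exchangeable pair. A local limit bound carries their estimates to the conditioned model. Here the logarithm of a weighted count of 2-factors is analogous to the Hamiltonian. A one-edge expansion based on the cavity recursion gives Theorem~\ref{thm1}, and a balance equation gives Theorem~\ref{thm2}. Unlike their Hamiltonian, ours is not an explicit polynomial, and the work lies in controlling its increments. We state these estimates as two propositions.

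Let $\varepsilon=n^{-20}$. Give a pair $xy$ the weight $a_{xy}=1$ if $xy\in G$. Otherwise give it the weight $\varepsilon$ and call it a \emph{defect}. For a graph $F$, let $a(F)=a_G(F)$ be the product of the weights of its edges, and let $\cyc(F)$ be its number of cycles. For $\theta\in[0,1]$, $U\subset[n]$ and a nonempty set $S\subset U$ of even size, define, with $0^0=1$,
\[
Z^U_\theta=\sum_F\theta^{\cyc(F)-1}a(F),\qquad P^U_\theta(S)=\sum_F\theta^{\cyc(F)}a(F).
\]
The first sum is over all 2-regular graphs on $U$. The second is over all graphs on $U$ with degree one on $S$ and degree two elsewhere; if $|S|=2$, we require that $S$ is not an edge of $F$. We omit $U$ when $U=[n]$. Note that $Z_0\ge X$ and $Z_1\ge Y$. Let $L$ be the set of vertices of $G$ of degree less than $d/100$.

From now on we fix a constant $C_0$ and assume
\begin{equation}\label{d0}
d\ge\log n+\log\log n-C_0 .
\end{equation}
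All estimates are uniform in such $d$ and in $\theta$. The letters $C,c$ denote positive constants that may depend on the fixed parameters. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-J})$ for every fixed $J$.

\begin{proposition}\label{spread}
Fix $r$. For each $\theta\in[0,1]$, w.o.p.\ $G(n,p)$ satisfies
\begin{equation}\label{eq:spread}
P^U_\theta(S)\le Cd^{-|S|/2}Z^U_\theta\qquad\text{whenever } |U|\ge n-r,\ |S|\le r,\ S\subset U\setminus L .
\end{equation}
\end{proposition}

Let $e_1,e_2$ denote the first two elementary symmetric polynomials. Let $\Phi(t_1,\dots,t_D)$ be $de_1(t)/(2e_2(t))$ truncated to $[1/2,2]$, with $\Phi=1$ if $D<2$. Define random variables by
\begin{equation}\label{rde}
\xi_0=1,\qquad \xi_{j+1}=\Phi\big(\xi_j^{(1)},\dots,\xi_j^{(D)}\big),
\end{equation}
where $D$ is Poisson with mean $d$ and the $\xi_j^{(i)}$ are independent copies of $\xi_j$, independent of $D$. Put
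\[
g_j(d)=\E\log\big(1+2\xi_j\xi'_{j+1}/d\big),
\]
where $\xi'_{j+1}$ is a copy of $\xi_{j+1}$ independent of $\xi_j$. For a pair $uv$, let $\Delta=\log Z_0(G+uv)-\log Z_0(G-uv)$. Note that $0\le\Delta\le20\log n$.

\begin{proposition}\label{increment}
Fix $j$ and $A$. If $d\le\log^An$, then in $G(n,p)$ we have $\E\Delta=g_j(d)+O(d^{-1-j/2})$.
\end{proposition}

\begin{remark}
Up to scaling and truncation, \eqref{rde} is the spanning case of the cavity recursion for circuits, derived non-rigorously by \citet{MS}. The proof of Proposition~\ref{spread} adapts the arguments of \citet{JKV} and \citet{Kahn} for perfect matchings in hypergraphs. In particular, the random deletion in its Steps 2 and 3 is Kahn's idea. We replace their exchange of vertices by a P\'osa rotation.
\end{remark}

Section~\ref{sec2} derives the main results from the two propositions and four lemmas. The propositions are proved in Section~\ref{sec3} and the lemmas in Section~\ref{sec4}. Appendix~\ref{app} computes $c_1,c_2,c_3$.

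\section{Proof of main results}\label{sec2}

\subsection{Reduction to weighted counts}

Since $\P(\mathrm{Bin}(N,m/N)=m)\ge1/(3\sqrt m)$, any set of graphs $\mathcal B$ satisfies
\begin{equation}\label{transfer}
\P(G_m\in\mathcal B)\le3\sqrt m\;\P(G(n,p)\in\mathcal B).
\end{equation}
So statements that hold w.o.p.\ pass from $G(n,p)$ to $G_m$. By Chernoff's bound, in $G(n,p)$,
\begin{equation}\label{low}
\P(x\in L)\le e^{-0.9d},
\end{equation}
and this remains true if only neighbours in a given set of $n-o(n)$ vertices are counted. Let $\mu(p)=\E\log Z_0(G(n,p))$. Call $G$ \emph{separated} if no path of length at most $\log\log n$ joins two vertices of $L$, and no cycle of such length meets $L$.

\begin{lemma}\label{conc}
W.o.p., $|\log Z_0(G(n,p))-\mu(p)|\le n^{2/3}$. Moreover, $\mu(p)\ge n\log(d/e)-o(n)$.
\end{lemma}

\begin{lemma}\label{defect}
With high probability $G_m$ is separated. If $G$ is separated, $\delta(G)\ge2$, and \eqref{eq:spread} holds for $U=[n]$ and $|S|=2$, then the 2-factors containing a defect contribute at most $n^{-5}Z_\theta$ to $Z_\theta$.
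\end{lemma}

\begin{lemma}\label{hit}
Suppose that for every $C_0$ we have $\P(G_m\in\mathcal B,\ \delta(G_m)\ge2)\to0$ uniformly under \eqref{d0}. Then $\P(G_m\in\mathcal B)\to0$ under \eqref{range}.
\end{lemma}

\begin{lemma}\label{series}
Fix $j$ and let $d\to\infty$. In \eqref{rde}, the probability that $D<2$ or that the truncation acts is $O(e^{-cd})$. Every moment $\E\xi_j^r$, $r\in\mathbb N$, has an asymptotic expansion in powers of $1/d$ with rational coefficients and constant term $1$.
\end{lemma}

By Lemma~\ref{hit}, it suffices to prove both theorems for deterministic $m$ satisfying \eqref{d0}, on the event $\delta(G_m)\ge2$. By Proposition~\ref{spread} and Lemma~\ref{defect}, outside a part of this event of probability $o(1)$ we have
\begin{equation}\label{XZ}
(1-n^{-5})Z_0\le X\le Z_0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

In view of \eqref{XZ}, \eqref{transfer} and Lemma~\ref{conc}, it is enough to show that
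\begin{equation}\label{mu}
\mu(p)=\log(n!\,p^n)-n\sum_{k=1}^Kc_kd^{-k}+O(n/\log^{K+1}n).
\end{equation}
Differentiating the product measure gives $\mu'(p)=N\,\E\Delta$.

\textbf{Step 1.} Suppose $d\ge\log^2n$. Let $w_{uv}=a_{uv}P_0(\{u,v\})/Z_0$ be the share of $Z_0$ carried by the cycles through $uv$. These shares sum to $n$. Since $\Delta$ does not depend on the state of $uv$,
\[
p\mu'(p)=-\E\sum_{uv\in G}\log\big(1-(1-\varepsilon)w_{uv}\big).
\]
W.o.p.\ $L$ is empty and \eqref{eq:spread} holds, so $w_{uv}\le C/d$ for edges and $w_{uv}\le C\varepsilon$ for defects. Hence $p\mu'(p)=n(1+O(1/d))$. Integrating from $\mu(1)=\log((n-1)!/2)$ gives
\begin{equation}\label{dense}
\mu(p)=\log(n!\,p^n)+O(n/d+\log n).
\end{equation}
This proves \eqref{mu} for $d\ge d_1:=\log^{K+2}n$.

\textbf{Step 2.} Expanding the logarithm and using Lemma~\ref{series}, we see that $g_j$ has an asymptotic expansion $\sum_{k\ge1}b_{j,k}d^{-k}$ with rational coefficients and $b_{j,1}=2$. Proposition~\ref{increment}, applied with $d=2\log n$, shows that $b_{j,k}$ has the same value $b_k$ for all $j>2k-2$. Taking $j=2K+2$, we obtain
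\[
\E\Delta=\sum_{k=1}^{K+1}b_kd^{-k}+O(d^{-K-2})\qquad(d\le d_1).
\]
Integrate $\mu'(p)=N\E\Delta$ between $d/n$ and $d_1/n$, and use \eqref{dense} at the upper end. This gives \eqref{mu} with
\begin{equation}\label{ck}
c_k=b_{k+1}/(2k).
\end{equation}
The first three values are found in Appendix~\ref{app}. \qed

\subsection{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $G=G_m$. We bound $\log(Z_1/Z_0)=\int_0^1Z_\theta'/Z_\theta\,d\theta$, where the prime denotes the derivative in $\theta$.

\textbf{Step 1: Merging cycles.} Consider triples $s=(F,(x,x'),(y,y'))$ of the following kind. Here $F$ is a 2-factor of the complete graph, $(y,y')$ is an ordered edge of its longest cycle (ties are broken by a fixed rule), and $(x,x')$ is an ordered edge of another cycle. Let $\ell$ and $\ell'$ be the lengths of the cycles through $x$ and $y$, and put
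\[
\omega(s)=\frac1{4\ell\ell'},\qquad F_s=F-xx'-yy'+xy+x'y' .
\]
Then $\cyc(F_s)=\cyc(F)-1$. For fixed $F$, the weights $\omega(s)$ sum to $\cyc(F)-1$. Hence
\begin{equation}\label{deriv}
Z'_\theta=\sum_s\omega(s)\,\theta^{\cyc(F_s)-1}a(F).
\end{equation}
The merged cycle is the unique longest cycle of $F_s$. Let $\lambda$ be its length. Given $F_s$, the triple is determined by the ordered edge $(x,y)$ of this cycle and by $\ell\le\lambda/2$. So for every $F'$,
\begin{equation}\label{harm}
\sum_{s:F_s=F'}\omega(s)\le\sum_{3\le\ell\le\lambda/2}\frac{2\lambda}{4\ell(\lambda-\ell)}\le\frac12\log n .
\end{equation}
Since $a(F)\le\varepsilon^{-2}a(F_s)$, it follows that $Z'_\theta\le n^{41}Z_\theta$ for every graph.

\textbf{Step 2: The exchangeable pair.} Let $G^s$ be obtained from $G$ by exchanging the states of $xx'$ and $xy$, and also those of $yy'$ and $x'y'$. For fixed $s$, the pair $(G,G^s)$ is exchangeable, and $a_G(F)=a_{G^s}(F_s)$.

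Call $G$ \emph{good} if it is separated, $\delta(G)\ge2$, and \eqref{eq:spread} holds with $U=[n]$ and $r=4$ for each of the parameters $0,\theta,1$. Call $s$ \emph{regular} if $F\subset G$ and $x,x',y,y'\notin L$.

Suppose $G$ is good and $s$ is regular. Then $G^s$ arises by deleting some of the edges $xx',yy'$ and adding some of the pairs $xy,x'y'$. The 2-factors through one or two given disjoint pairs, with the weights of these pairs set to $1$, have total weight at most $P_\vartheta(S)$, where $S$ is the set of their endpoints. Therefore
\[
Z_\vartheta(G^s)=(1+O(1/d))\,Z_\vartheta(G),\qquad\vartheta\in\{0,\theta,1\}.
\]
Also $\delta(G^s)\ge2$. Put $A_u=\{G:\delta(G)\ge2,\ Z_1\ge n^uZ_0\}$ and $\kappa=1/\log n$. If moreover $G\in A_u$, then $G^s\in A_{u-\kappa}$. Exchangeability now gives, for each $s$,
\[
\E\Big[\one\{G\in A_u\text{ good},\ s\text{ regular}\}\frac{a_G(F)}{Z_\theta(G)}\Big]\le\Big(1+\frac Cd\Big)\E\Big[\one\{G\in A_{u-\kappa}\}\frac{a_G(F_s)}{Z_\theta(G)}\Big].
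\]
Multiply by $\omega(s)\theta^{\cyc(F_s)-1}$ and sum over $s$, using \eqref{harm} on the right.

On the left we compare with \eqref{deriv}. In a separated graph, only a proportion $o(1)$ of the edges of any cycle meet $L$. So for each $F\subset G$, regular triples carry a share $1-o(1)$ of the $\omega$-weight. By Lemma~\ref{defect}, the 2-factors with a defect contribute at most $\min(n^{-4}/\theta,n^{41})$ to $Z'_\theta/Z_\theta$. Finally, \eqref{eq:spread} fails with probability $O(n^{-50})$. We conclude that
\[
\E\Big[\one\{G\in A_u\text{ separated}\}\frac{Z'_\theta}{Z_\theta}\Big]\le\Big(\frac12+o(1)\Big)\log n\cdot\P(G\in A_{u-\kappa})+\min(n^{-4}/\theta,n^{41})+o(1).
\]

\textbf{Step 3: Integration.} Integrate over $\theta\in[0,1]$. The minimum contributes $o(1)$, and the left side becomes at least $u\log n\cdot(\P(G\in A_u)-o(1))$. Hence $f(u)=\limsup_n\max_m\P(G_m\in A_u)$ satisfies
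\[
f(u)\le f(u')/(2u)\qquad\text{whenever }0<u'<u .
\]
Iterating arbitrarily many times within $(1/2+\eta/4,\,1/2+\eta/2]$ gives $f(1/2+\eta/2)=0$. The theorem follows from $Y\le Z_1$ and \eqref{XZ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose $X(G)\ge Y(G)/n>0$. The construction of \citet{Tutte} gives a graph of polynomial size whose perfect matchings map onto the 2-factors of $G$, each having $\prod_v(\deg v-2)!$ preimages. The scheme of \citet{OpenAI} therefore approximates $Y(G)$. By self-reducibility (\citealp{JVV}), it also samples 2-factors within any inverse polynomial total variation error in polynomial time. From $O(n\gamma^{-2})$ samples we estimate $X/Y$ within a factor $1\pm\gamma/3$. The first connected sample among $O(n\log(2/\gamma))$ is an almost uniform Hamilton cycle.
\end{proof}

\section{Proof of Propositions \ref{spread} and \ref{increment}}\label{sec3}

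Throughout this section $G=G(n,p)$, and $N(x)$ is the neighbourhood of $x$.

\subsection{Proof of Proposition \ref{spread}}

An \emph{arc} is an ordered pair of distinct vertices, with the weight of the underlying pair. An \emph{ensemble} is a deterministic family $\cC$ of arc sets $H$, with coefficients $c(H)\in[0,1]$. Each $H$ must have $n-O(1)$ arcs, in- and out-degrees at most one, and no two opposite arcs. Put
\[
W=W(\cC)=\sum_Hc(H)a(H),\qquad W_\alpha=\sum_{H\ni\alpha}c(H)a(H\setminus\alpha).
\]
Thus $W_\alpha$ is itself the weight of an ensemble, and it does not depend on the state of the pair underlying $\alpha$. We call $\cC$ \emph{rich} for $G$ if $\log W\ge n\log(d/e)-o(n)$ and $G$ has $(1+o(1))nd/2$ edges. Here the $o(\cdot)$ terms are given sequences, and the estimates below are uniform once these sequences are fixed.

\textbf{Step 1: Edges have nearly equal weights.} Let $w_\alpha=a_\alpha W_\alpha/W$. We claim that if $\cC$ is rich, then
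\begin{equation}\label{l1}
\sum_{\alpha\text{ arc of }G}|w_\alpha-1/d|=o(n).
\end{equation}
The theorem of \citet{Bregman} states that a $0$--$1$ matrix with row sums $r_i\ge1$ has permanent at most $\prod_i(r_i!)^{1/r_i}$. We have $(r!)^{1/r}\le\varphi(r):=r/e+C\sqrt r$, and $\varphi$ is concave. A matrix with entries in $[0,1]$ is the mean of a matrix with independent Bernoulli entries. So by Jensen's inequality its permanent is at most $\varphi(\bar r)^n$, where $\bar r$ is its average row sum.

Let $B$ be a set of arcs of $G$ and fix $s\in(0,1)$. Let the matrix $b$ equal $1+s$ on $B$, $1$ on the other arcs of $G$, and $1/n$ elsewhere. Each $H$ extends to a permutation by adding $O(1)$ entries. Applying the permanent bound to $b/2$, we get
\[
\sum_H\prod_{\alpha\in H}b_\alpha\le n^{O(1)}\per b\le e^{o(n)}\Big(\frac{d+s|B|/n}e\Big)^n .
\]
Divide by $W$ and apply Jensen's inequality to the probability measure $c(H)a(H)/W$. This gives
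\[
\log(1+s)\sum_{\alpha\in B}w_\alpha+19\log n\sum_{\alpha\text{ defect}}w_\alpha\le s|B|/d+o(n).
\]
Taking $B=\emptyset$ shows that the arcs of $G$ have total $w$-weight $n-o(n)$. Taking $B=\{\alpha:w_\alpha>1/d\}$ and then $s$ small shows that the positive parts in \eqref{l1} sum to $o(n)$. As $G$ has $(1+o(1))nd$ arcs, \eqref{l1} follows.

\textbf{Step 2: Deleting random edges.} Let $t=O(\log n)$, and let $T$ be a uniform $t$-subset of the edges of a fixed graph $G$ for which $\cC$ is rich. Then, with probability $1-o(1)$,
\begin{equation}\label{del}
W(G-T)=(1+o(1))\,e^{-2t/d}\,W(G).
\end{equation}
Indeed, delete the edges one at a time. Deleting the edge with arcs $\alpha,\alpha'$ multiplies $W$ by $1-(1-\varepsilon)(w_\alpha+w_{\alpha'})\ge\varepsilon$, so richness persists. By \eqref{l1}, at each step $\E|w_\alpha+w_{\alpha'}-2/d|=o(1/d)$. Since $t=O(d)$, these errors have expected sum $o(1)$, which proves \eqref{del}.

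\textbf{Step 3: From edges to all pairs.} Fix $\eta\in(0,1/10)$. Call $\alpha$ \emph{$\eta$-flat} if $|dW_\alpha/W-1|\le\eta$, and call a pair $\eta$-flat if both its arcs are. We claim that for each ensemble, w.o.p.,
\begin{equation}\label{flat}
\text{if $\cC$ is rich, then all but $\eta n^2$ arcs are $\eta$-flat.}
\end{equation}
Fix $J$, let $t=\lceil8J\eta^{-1}\log n\rceil$, and choose $T$ as in Step 2. Let $\mathcal N$ be the set of non-edges of $G-T$ that are not $\eta/2$-flat in $G-T$. Consider the event
\[
\mathcal E=\{|\mathcal N|\ge\eta n^2/4,\ |T\cap\mathcal N|\le\eta t/8\}.
\]
Given $G-T$, the set $T$ is a uniform $t$-subset of the non-edges of $G-T$. The hypergeometric tail bound gives $\P(\mathcal E)\le e^{-\eta t/8}\le n^{-J}$. It therefore suffices to show that $\P(\mathcal E\mid G)\ge1/2$ whenever $G$ violates \eqref{flat}.

For such $G$, \eqref{l1} shows that all but a proportion $o(1)$ of the edges are $\eta/4$-flat. So at least $\eta n^2/3$ non-edges are not $\eta$-flat. Let $\alpha$ be an arc of a non-edge, with $\alpha$ not $\eta$-flat. If $W_\alpha\ge W/n^2$, then \eqref{del} applies to both $W$ and $W_\alpha$. Otherwise $dW_\alpha/W$ stays $o(1)$ with probability $1-o(1)$, because $W_\alpha$ can only decrease and $e^{-2t/d}$ is bounded below. In both cases the pair lies in $\mathcal N$ with probability $1-o(1)$.

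Next let $\alpha$ be an arc of an $\eta/4$-flat edge $f$. Given $f\in T$, the set $T-f$ is a uniform $(t-1)$-subset of $G-f$. Since $W_\alpha$ does not depend on the state of $f$, \eqref{del} shows that $W_\alpha$ is multiplied by $(1+o(1))e^{-2t/d}$ with conditional probability $1-o(1)$. Together with \eqref{del} for $W$, this gives $\E(|T\cap\mathcal N|\mid G)=o(t)$. Markov's inequality now yields $\P(\mathcal E\mid G)=1-o(1)$, and \eqref{flat} follows.

\textbf{Step 4: Typical path systems.} For $x=(x_1,\dots,x_{2k})$ with distinct entries in $U$, define
\[
Q^U_\theta(x)=\sum_H(\theta/2)^{\cyc(H)-1}a\big(H\setminus\{(x_1,x_2),\dots,(x_{2k-1},x_{2k})\}\big).
\]
The sum is over the 2-factors on $U$, with all cycles oriented, that contain these $k$ arcs. For $k=0$ it equals $2Z_\theta^U$.

Any Hamilton cycle on $[n]$ can be turned into a member of this ensemble with coefficient $1$ by changing $O(1)$ pairs. This map is $n^{O(1)}$-to-one and changes weights by a factor $\varepsilon^{O(1)}$. So $Q_\theta^U(x)\ge n^{-O(1)}Z_0$, and by Lemma~\ref{conc} all these ensembles are w.o.p.\ rich. Apply \eqref{flat} $k$ times, with a union bound over $U$ and the earlier arcs. For each fixed $\eta$ we obtain that w.o.p.
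\begin{equation}\label{Qflat}
Q^U_\theta(x)=(1\pm\eta)\,2d^{-k}Z^U_\theta\qquad\text{for all but $\eta n^{2k}$ tuples }x .
\end{equation}
Joining the $k$ paths of a graph counted by $P^U_\theta(S)$ into one cycle shows that
\begin{equation}\label{PQ}
P^U_\theta(S)\le\sum_{x\text{ an ordering of }S}Q^U_\theta(x).
\end{equation}

\textbf{Step 5: Moving an endpoint.} We drop $U$ and $\theta$ from the notation. We claim that w.o.p., for all $S$ and all $u\in S\setminus L$,
\begin{equation}\label{swap}
P(S-u+z)\ge P(S)/2000\qquad\text{for at least $n/2$ vertices }z\in U\setminus S .
\end{equation}
For $b\in U\setminus\{u\}$, let $\cC_b$ consist of the graphs $F-u$, where $F$ is counted by $P(S)$ and contains $ub$. Give them the coefficients $\theta^{\cyc(F)}$. Orient their paths and cycles by any fixed rule that directs the path containing $b$ towards $b$. Then $P(S)=\sum_ba_{ub}W(\cC_b)$. We omit the one empty family, which occurs when $S=\{u,b\}$. The others are w.o.p.\ rich, as in Step 4.

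Suppose $H\in\cC_b$ contains an arc $(y,z)$ with $y,z\notin S\cup\{b\}$, and put $F'=H-yz+ub+uy$. This graph has degree one on $S-u+z$ and degree two elsewhere in $U$. No cycle is created, since the orientation ensures that $y$ and $b$ lie in different components of $H-yz$. If $S=\{u,v\}$, then $vz\notin F'$, because the predecessor of $z$ is $y\ne v$. Given $z$ and $F'$, there are at most two choices of $(b,y)$, and they determine $H$. Hence
\begin{equation}\label{rot}
2P(S-u+z)\ge\sum_{b\ne z}a_{ub}\sum_{y\in (N(u)\cap U)\setminus(S\cup\{b\})}W_{(y,z)}(\cC_b).
\end{equation}

Let $B_b$ be the set of $y$ such that more than $\sqrt\eta\,n$ arcs $(y,z)$ are not $\eta$-flat for $\cC_b$. By \eqref{flat}, w.o.p.\ $|B_b|\le\sqrt\eta\,n$. The set $B_b$ is determined by $G-u$, so
\[
\P\big(|B_b|\le\sqrt\eta\,n,\ |N(u)\cap B_b|\ge d/400\big)\le(400e\sqrt\eta)^{d/400}.
\]
This is at most any prescribed power of $1/n$ if $\eta$ is small enough, which allows a union bound over $U,S,u,b$.

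Outside these exceptional events, if $u\notin L$, the inner sum in \eqref{rot} runs over at least $d/200$ vertices outside $B_b$. For all but $2\sqrt\eta\,n$ vertices $z$, at least half of the corresponding arcs are $\eta$-flat, and then the inner sum is at least $W(\cC_b)/500$. Now average over $b$ with the weights $a_{ub}W(\cC_b)$. For at least $n/2$ vertices $z\in U\setminus S$, this lower bound holds for a set of $b\ne z$ carrying half of the total weight. This proves \eqref{swap}.

Finally, let $S\cap L=\emptyset$ and $|S|=2k$. Use \eqref{swap} to replace the elements of $S$ one by one. We obtain at least $(n/2)^{2k}$ sequences whose underlying set $S'$ satisfies $P(S')\ge2000^{-2k}P(S)$. If $\eta$ is small in terms of $k$, then for one of these sets every ordering satisfies \eqref{Qflat}. By \eqref{PQ}, $P(S')\le4(2k)!\,d^{-k}Z$, and the proposition follows. \qed

\subsection{Proof of Proposition \ref{increment}}

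We take $\theta=0$ and omit it. All sets $U,V$ miss boundedly many vertices, and all tuples have bounded length. Call an event \emph{rare} if it has probability $O(n^{-c})$. Since $d\le\log^An$, such a probability is smaller than every power of $1/d$.

For $x\in U$, define $\xi_0^U(x)=1$ and
\[
\xi^U_{j+1}(x)=\Phi\big(\xi_j^{U\setminus\{x\}}(y):y\in N(x)\cap U\big).
\]
This depends only on a ball of bounded radius around $x$. Outside a rare event, such balls around boundedly many given vertices are disjoint and can be coupled with independent Poisson Galton--Watson trees. The corresponding values are then independent copies of the variables in \eqref{rde}. By Lemma~\ref{series}, it is also rare for the truncation to act at a given vertex.

\textbf{Step 1: Exceptional cycles.} Fix distinct vertices of $U$, called \emph{special}, that form a tuple $x$ of length $2k\ge0$ and a further tuple $x'$ of length $k'$. Let $B$ be the contribution to $Q^U(x)$ from the cycles with one of the following properties:
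\begin{itemize}
\item a special vertex meets a defect of the cycle other than the $k$ prescribed arcs;
\item two special vertices that do not form a prescribed arc are within distance two on the cycle.
\end{itemize}
We claim that, outside a rare event,
\begin{equation}\label{bdry}
B\le Cn^{-1/4}d^{-k}Z^U .
\end{equation}
Let $\nu$ be the mean number of defects of a Hamilton cycle on $U$ drawn with probability proportional to its weight. At most $2|L|$ defects meet $L$. By Proposition~\ref{spread}, w.o.p.\ every other defect is used with probability at most $C\varepsilon$. So $\E\nu\le Cn^{0.1}$ by \eqref{low}.

Let $Z^+$ be the value of $Z^U$ after the $k$ prescribed pairs are added to $G$. Neither $B$ nor $Z^+$ depends on the states of these pairs, so
\[
\E[B/Z^+]=p^{-k}\,\E\big[\one\{\text{the $k$ pairs are edges}\}\,B/Z^U\big].
\]
By symmetry we may average the right side over the $(1+o(1))n^{2k+k'}$ choices of $(x,x')$. An oriented cycle with $i$ defects contributes for at most $C(1+i)n^{k+k'-1}$ choices. Hence
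\[
\E[B/Z^+]\le Cd^{-k}(1+\E\nu)/n\le Cd^{-k}n^{-1/2}.
\]
Outside a rare event $x$ avoids $L$, and then $Z^+\le CZ^U$ by \eqref{eq:spread}. Markov's inequality gives \eqref{bdry}.

\textbf{Step 2: Factorization.} Let $L_U\supset L\cap U$ be the set of vertices of degree less than $d/100$ in $G[U]$. For $x\in U^{2k}$, let $\widetilde Q^U(x)=Q^U(x)$ if the entries are distinct and outside $L_U$, and let $\widetilde Q^U(x)=0$ otherwise. Write $\langle\cdot\rangle$ for the average over $U^{2k}$, and set
\[
\Pi_j^U(x)=\prod_{i=1}^{2k}\xi_j^U(x_i),\qquad M_j^U=\langle\widetilde Q^U\rangle/\langle\Pi^U_j\rangle .
\]
We have $Q^U(x)\le P^U(\{x_1,\dots,x_{2k}\})$. So \eqref{eq:spread}, \eqref{Qflat} and \eqref{low} show that, for a suitable $C_1$ and outside a rare event,
\begin{equation}\label{Omega}
\langle\widetilde Q^U\rangle\ge d^{-k}Z^U,\qquad\max\widetilde Q^U\le C_1\langle\widetilde Q^U\rangle .
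\end{equation}
Define $R_j^U=\widetilde Q^U/M^U_j-\Pi_j^U$ when \eqref{Omega} holds, and $R_j^U=0$ otherwise. This function is bounded, is determined by $G[U]$, and satisfies $\langle R_j^U\rangle=0$. We prove by induction on $j$ that, for all $k\ge1$ and $U$,
\begin{equation}\label{fact}
\E\langle(R_j^U)^2\rangle=O(d^{-j}).
\end{equation}
The case $j=0$ is trivial.

For the inductive step, write $q=\widetilde Q^U/M^U_{j+1}$, $\Pi=\Pi^U_{j+1}$ and
\[
\Gamma(x,x')=q(x)\Pi(x')-q(x')\Pi(x).
\]
Set $\Gamma=0$ when \eqref{Omega} fails, so that $\Gamma$ is bounded. Its average over $x'$ is $\langle\Pi\rangle R^U_{j+1}(x)$. By symmetry it suffices to prove $\E\Gamma(x,x')^2=O(d^{-j-1})$ for fixed tuples $x,x'$ with $4k$ distinct entries.

Let $V$ be $U$ without these $4k$ special vertices. For special $w$, put $N_w=N(w)\cap V$. Outside a rare event, each $N_w$ has size in $[d/2,2d]$ and avoids $L_V$, and no special vertex lies in $L_U$.

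Take a cycle counted by $Q^U(x)$ but not by $B$. Delete the special vertices and close the gaps. Each prescribed arc $(x_{2i-1},x_{2i})$ leaves an arc from $N_{x_{2i-1}}$ to $N_{x_{2i}}$, and each entry $w$ of $x'$ leaves an arc inside $N_w$. These $3k$ arcs are disjoint, and the operation is reversible. Therefore
\[
Q^U(x)=B+\sum_{y\in\mathcal Y}\widetilde Q^V(y).
\]
Here $\mathcal Y\subset V^{6k}$ consists of the tuples with one entry from $N_w$ for each $w$ in $x$, and two distinct entries from $N_w$ for each $w$ in $x'$, placed in the positions just described.

Substitute $\widetilde Q^V=M_j^V(\Pi^V_j+R^V_j)$. Let $e_i(w)$ denote $e_i$ evaluated at $(\xi_j^V(y))_{y\in N_w}$. Then
\[
\sum_{y\in\mathcal Y}\Pi^V_j(y)=\prod_{w\in x}e_1(w)\prod_{w\in x'}2e_2(w)=\Pi(x)\,d^{-2k}\prod_{w\text{ special}}2e_2(w).
\]
The last equality holds outside a rare event, because $de_1(w)/(2e_2(w))=\xi^U_{j+1}(w)$ there. The factor multiplying $\Pi(x)$ is symmetric in $x$ and $x'$. Using \eqref{bdry} and \eqref{Omega}, we find that outside a rare event there is a single positive number $M'$ with
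\begin{equation}\label{qq}
q(x)=M'\Pi(x)(1+\rho)+O(n^{-1/4}),\qquad q(x')=M'\Pi(x')(1+\rho')+O(n^{-1/4}).
\end{equation}
Here $|\rho|\le C|\bar R|$, where $\bar R$ is the average of $R_j^V$ over $\mathcal Y$. The analogous bound holds for $\rho'$.

We bound $\bar R$ by the variance estimate for $U$-statistics of \citet{Hoeffding}. Condition on $G[V]$ and on sizes $|N_w|\in[d/2,2d]$. The sets $N_w$ are then independent and uniform. List each in random order, and draw two members $y,y'$ of $\mathcal Y$ by choosing positions in the lists independently. The conditional mean of $\bar R^2$ is that of $R^V_j(y)R^V_j(y')$.

If the two draws share no position, then $(y,y')$ is within total variation distance $O(1/n)$ of uniform. Since $\langle R^V_j\rangle=0$, this case contributes $O(1/n)$. They share a position with probability $O(1/d)$. In that case each of $y,y'$ is still within $O(1/n)$ of uniform, and we apply the Cauchy--Schwarz inequality. Altogether, by the inductive hypothesis for $3k$ and $V$,
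\[
\E\bar R^2\le Cd^{-1}\,\E\langle(R_j^V)^2\rangle+O(n^{-c})=O(d^{-j-1}).
\]

If $|\rho|\le1/2$, then \eqref{qq} gives $M'\le C$, because $q$ is bounded. Since $\Gamma$ is bounded as well, in all cases $|\Gamma|\le C(|\rho|+|\rho'|+n^{-1/4})$ outside a rare event. This proves \eqref{fact}.

\textbf{Step 3: The increment.} Outside a rare event $uv\notin G$, and then
\[
\Delta=\log\big(1+(1-\varepsilon)h/Z\big),\qquad h=Q((u,v)).
\]
Let $V=[n]\setminus\{u\}$. Removing $u$ from the cycles gives
\[
h=\sum_{y\ne v}a_{uy}Q^V((y,v)),\qquad Z=\frac12\sum_{y\ne y'}a_{uy}a_{uy'}Q^V((y,y')).
\]
By \eqref{bdry}, with $k=1$ and $k=0$, the terms with a defect at $u$ contribute $O(n^{-1/4}Z/d)$ and $O(n^{-1/4}Z)$ respectively, outside a rare event. In the other terms we substitute $\widetilde Q^V=M_j^V(\Pi_j^V+R_j^V)$ with $k=1$. They sum to
\[
M_j^V\xi_j^V(v)e_1(u)(1+\rho)\qquad\text{and}\qquad M_j^Ve_2(u)(1+\rho'),
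\]
where $|\rho|$ and $|\rho'|$ are at most a constant times the average of $|R^V_j|$ over the respective terms. The set $N(u)$ is independent of $G[V]$, and by symmetry $v$ may be taken uniform in $V$. So these averages have second moment $O(d^{-j})$ by \eqref{fact}.

By \eqref{eq:spread}, $dh/Z\le C$ outside a rare event. Hence, outside a rare event,
\[
\Big|\frac{dh}{2Z}-\xi_j^V(v)\,\xi^{[n]}_{j+1}(u)\Big|\le C\big(|\rho|+|\rho'|+n^{-1/4}\big).
\]
Since $\Delta\le20\log n$, rare events contribute $O(n^{-c})$ to $\E\Delta$. The coupling with independent trees now gives $\E\Delta=g_j(d)+O(d^{-1-j/2})$. \qed

\section{Proof of Lemmas \ref{conc}--\ref{series}}\label{sec4}

\begin{proof}[Proof of Lemma \ref{conc}]
A Hamilton cycle has two edges at each vertex. So changing the pairs at one vertex changes $\log Z_0$ by at most $40\log n$. The bounded differences inequality, with vertex exposure, gives the first assertion.

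\citet{GK} proved two statements that hold with high probability. If $d-\log n-\log\log n\to\infty$, then $X(G(n,p))=n!\,p^ne^{o(n)}$. Also, $X(G_\tau)=(\log n/e)^ne^{o(n)}$. Pass to a subsequence along which $d-\log n-\log\log n$ either tends to infinity or stays bounded. In the latter case, under the usual coupling, $G(n,p)\supset G_\tau$ with probability bounded away from zero. In both cases, $\log Z_0\ge\log X\ge n\log(d/e)-o(n)$ with probability bounded away from zero. The first assertion turns this into the bound on $\mu(p)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{defect}]
If $d\ge\log^2n$, then w.o.p.\ $L=\emptyset$. Otherwise, by \eqref{low}, the expected number of offending paths and cycles in $G(n,p)$ is at most
\[
\sum_{\ell\le\log\log n}d^\ell\big(ne^{-1.8d}+e^{-0.9d}\big)\le n^{-0.8+o(1)}.
\]
As $m=n^{1+o(1)}$, the first assertion follows from \eqref{transfer}.

Let $F$ be a 2-factor with a defect, and delete that defect. This leaves $\cyc(F)-1$ cycles and a path with at least three vertices. Suppose an end $x$ of the path lies in $L$. Since $\delta(G)\ge2$, there is an edge $xy\in G$ not in the current graph. Add it and delete an edge $yz$, chosen as follows. If $y$ is on the path, $z$ is the next vertex towards $x$. Otherwise $z$ is either neighbour of $y$ on its cycle. The end $x$ is replaced by $z\ne x$, the other end is unchanged, the path does not shrink, and no cycle is created. If $yz\in G$, then $z\notin L$ because $G$ is separated. Treat the other end in the same way.

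If both ends $u,v$ are now outside $L$, we have a graph counted by $P_\theta(\{u,v\})$. If not, a second defect has been deleted, and we join the two ends to obtain a 2-factor. In either case the weight, including the power of $\theta$, has been multiplied by at least $1/\varepsilon$. At most three pairs were added and three deleted, so each outcome arises from at most $n^{12}$ graphs $F$. The total weight in question is thus at most $\varepsilon n^{12}(1+Cn^2/d)Z_\theta\le n^{-5}Z_\theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hit}]
For deterministic $m$ as in \eqref{range}, $\delta(G_m)\ge2$ with high probability. For $m=\tau$, let $I$ be the set of times with $|d-\log n-\log\log n|\le C_0$. It is classical that $\limsup_n\P(\tau\notin I)\to0$ as $C_0\to\infty$.

Let $n_2$ be the number of vertices of degree two in $G_m$. A direct computation gives $\E n_2^2=O(\log^2n)$ for $m\in I$. Given $G_m$, the last edge added is uniform among its edges, and $\tau=m$ forces that edge to meet a vertex of degree two. Hence
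\[
\P(G_\tau\in\mathcal B,\ \tau\in I)\le\sum_{m\in I}\frac2m\,\E\big[n_2\one\{G_m\in\mathcal B,\ \delta(G_m)\ge2\}\big].
\]
Since $|I|=O(n)$ and $m\asymp n\log n$, the right side tends to zero by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{series}]
We use induction on $j$. Let $s_r=\sum_{i\le D}(\xi_j^{(i)})^r$, $x=s_1/d$ and $y=s_2/d$. Before truncation,
\[
\xi_{j+1}=\frac d{s_1-s_2/s_1}=\frac1{x-y/(dx)} .
\]
The joint cumulant of $(x,y)$ of order $(a,b)$ is $d^{1-a-b}\,\E\xi_j^{a+2b}$. The summands are bounded and their moments tend to $1$. So Bernstein's inequality places $(x,y)$ within $1/10$ of $(1,1)$ with probability $1-O(e^{-cd})$, and there the truncation does not act.

Expand any power of the displayed function in $x-1$, $y-1$ and $1/d$. The Taylor coefficients are rational. A mixed moment of $x-1$ and $y-1$ of degree $r$ is $O(d^{-r/2})$, also in absolute value. It is a polynomial with rational coefficients in $1/d$ and the moments of $\xi_j$. Taylor's theorem and the inductive hypothesis give the required expansion.
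\end{proof}

\appendix
\section{Computing $c_1$, $c_2$ and $c_3$}\label{app}

Let $v_j=\Var\xi_j/(\E\xi_j)^2$. Rescaling the inputs of $e_1/e_2$ only rescales the output, so in computing $v_{j+1}$ we may normalize them to have mean one. We ignore events of probability $O(e^{-cd})$. The formula in the last proof gives $v_j=d^{-1}+O(d^{-2})$ for $j\ge1$, and $s_2/s_1=1+O(1/d)$ in every $L^r$. So $\xi_{j+1}$ is proportional to $(1+O(d^{-2}))/(1+\zeta)$, where $\zeta=(s_1-d)/(d-1)$. For $j\ge1$, up to $O(d^{-3})$,
\[
\E\zeta^2=\frac{d(1+v_j)}{(d-1)^2}=\frac1d+\frac3{d^2},\qquad\E\zeta^3=\frac1{d^2},\qquad\E\zeta^4=\frac3{d^2}.
\]
Thus $1/(1+\zeta)$ has mean $1+d^{-1}+O(d^{-2})$ and variance $d^{-1}+9d^{-2}+O(d^{-3})$. Since the expansions involve only integer powers of $d$, we obtain $v_j=d^{-1}+7d^{-2}+O(d^{-3})$ for $j\ge2$.

Let $t=2\xi_j\xi'_{j+1}/d$ and $w=t/(1+t)$, so that $g_j(d)=-\E\log(1-w)$. The identity $\sum_it_i\,e_1((t_l)_{l\ne i})=2e_2(t_1,\dots,t_D)$ and the size-bias formula for the Poisson distribution give $\E w=2/d+O(e^{-cd})$. For $j\ge2$, the relative variance of $t$ is $2d^{-1}+15d^{-2}+O(d^{-3})$. Passing from $t$ to $w$ multiplies it by $1-4/d+O(d^{-2})$. Hence $\Var w=8d^{-3}+28d^{-4}+O(d^{-5})$. The higher central moments of $w$ contribute $O(d^{-5})$, and so
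\[
g_j(d)=-\log\Big(1-\frac2d\Big)+\frac{\Var w}{2(1-2/d)^2}+O(d^{-5})=\frac2d+\frac2{d^2}+\frac{20}{3d^3}+\frac{34}{d^4}+O(d^{-5}).
\]
By \eqref{ck}, $c_1=1$, $c_2=5/3$ and $c_3=17/3$.

\end{document}
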